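\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\He}{He}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\title{An entropy threshold for the pairwise marginal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $n$ random variables are to have a common law $p$ on $s$
points, and prescribed joint laws in pairs. It is necessary that the
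resulting covariance matrix be positive semidefinite. We prove that as
$n\to\infty$ this condition is sufficient for almost all data if the
entropy of $p$ exceeds $(s-1)/2$, and for a proportion at most
$e^{-cn^2}$ of the data if the entropy is smaller than $(s-1)/2$. Thus
almost every large correlation matrix is attained by Bernoulli variables
of mean $0.2$, and almost none by Bernoulli variables of mean $0.19$.
For uniform $p$, the semidefinite relaxation of the marginal polytope is
asymptotically exact in volume if and only if $s\le3$. Previously only
the fair coin had been treated.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $p=(p_1,\dots,p_s)$ be a probability vector with $s\ge2$ positive
entries, and let $Y_1,\dots,Y_n$ be random variables, each with law $p$.
The law of a pair $(Y_a,Y_b)$ is an $s\times s$ table $\pi_{ab}$ with row
and column sums $p$. The arrays $(\pi_{ab})_{a<b}$ which arise in this way
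form the \emph{marginal polytope} $\cM_n=\cM_n(p)$. The tables determine
the covariance matrix of the indicators of the events $\{Y_a=i\}$. Hence
$\cM_n$ lies in the convex body $\cE_n$ of all arrays of real tables, with
row and column sums $p$, for which this matrix is positive semidefinite.

Deciding which pairwise data are compatible with given marginals is an
old problem, going back to Fr\'echet and Hoeffding; see \cite{HM} for its
history. Even for binary variables, exact descriptions involve
exponentially many inequalities \cite{CJ}, and the decision problem is
NP-complete \cite{Pitowsky}. The body $\cE_n$ is the standard tractable
substitute for $\cM_n$, for instance in the theory of graphical models
\cite{WJ}. This raises the question of how much of $\cE_n$ is occupied by
$\cM_n$ when $n$ is large. The comparison of such polytopes with their
relaxations by volume was proposed by Ko, Lee and Steingr\'imsson
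\cite{KLS}. Ghosh and Henderson \cite{GH} found by simulation that the
usual Gaussian copula construction reaches a rapidly decreasing
proportion of all correlation matrices, which leaves open whether the
remaining ones can be reached at all.

The question was recently answered for $p=(\frac12,\frac12)$, where
$\cM_n$ is the cut polytope and $\cE_n$ is the elliptope. Avis, Devroye
and Deza \cite{ADD} showed that the volume ratio is then at least
$(2/\pi)^{\binom n2}$, and it is proved in \cite{Cut} that the ratio is
$1-O(n^{-L})$ for every $L$. This is the closest earlier result to ours.
As noted in \cite{HM}, the identification with the cut polytope breaks
down for biased coins, and we know of no other $p$ for which the limit of
the ratio has been found.

The purpose of this paper is to find the limit for every $p$, apart from
one critical value of its entropy. The limit is $1$ or $0$ according as
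the entropy is larger or smaller than $(s-1)/2$. Our theorem contains the
result of \cite{Cut} just quoted, for which we claim no novelty. The fair
coin is exceptional in being the only $p$ whose third moment tensor
vanishes. For all other $p$ the natural candidate for a joint law has a
covariance error which does not tend to zero, and much of our work goes
into removing it.

Several ideas in the proof come from elsewhere. The reformulation of
compatibility as the existence of an isotropic random vector with given
projections appears in \cite{WWW}. Our second moment computation is of the
kind used for the symmetric perceptron \cite{APZ} and for projection
pursuit \cite{MZ}. Excluding a separating quadratic polynomial by moment
estimates is the approach taken in \cite{AH} to pairwise independence. The
negative half of the theorem uses the barrier method of \cite{BSS}.

\medskip

We fix notation below, and state and discuss the results in Section
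\ref{S:results}. Section \ref{S:tools} develops the tools, which concern
Gaussian approximation on a high-dimensional sphere. Section
\ref{S:proofs} contains the proofs of the main results and some closing
remarks.

\subsection*{Notation and conventions}

Logarithms are natural, and $H(p)=-\sum_i p_i\log p_i$. Put $d=s-1$ and
$N=dn$. Choose $\xi_1,\dots,\xi_s\in\R^d$ with
\[
\sum_i p_i\xi_i=0,\qquad \sum_i p_i\xi_i\xi_i^T=I_d,
\qquad\text{so that}\qquad \ip{\xi_i}{\xi_j}=\frac{\delta_{ij}}{p_i}-1 .
\]
These points are affinely independent, and we regard $p$ as a measure on
$\Xi=\{\xi_1,\dots,\xi_s\}$. A table with row and column sums $p$ can be
written uniquely as $\pi_{ab}(i,j)=p_ip_j(1+\xi_i^TR_{ab}\xi_j)$. In these
affine coordinates, $\cE_n$ is the set of positive semidefinite
$N\times N$ matrices $R$ whose $d\times d$ diagonal blocks $R_{aa}$ equal
$I_d$. Likewise $\cM_n$ is the set of matrices $\E XX^T$, where
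$X=(x_1,\dots,x_n)\in\Xi^n\subset\R^N$ is a random vector with $\E X=0$.
Volume means Lebesgue measure in the blocks $R_{ab}$, $a<b$. We call the
indices $a,b$ \emph{sites}. We write $\cT_\eta$ for the set of
$X\in\Xi^n$ in which each $\xi_i$ has relative frequency within $\eta$ of
$p_i$.

The Euclidean norm of a vector, matrix or tensor is $|\cdot|$. The symbol
$\|\cdot\|$ denotes the operator norm of a matrix or bilinear form and the
$L_2$ norm of a function. Symmetrization of tensors (by averaging) is
denoted by $\sym$, and $\He_k$ is the monic Hermite polynomial. Constants
$c,C>0$ may depend on $p$ and on other fixed parameters, but never on $n$,
which is assumed large. We write $O(n^{-\infty})$ for a quantity which is
$O(n^{-L})$ for every $L$. For random variables $Y_n$, the notation
$Y_n\prec y_n$ means that $\Prob[|Y_n|>n^\eps y_n]=O(n^{-\infty})$ for
every $\eps>0$.

\section{Statement of the results}\label{S:results}

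\begin{thm}\label{T:main}
Let $p$ be a probability vector with $s\ge2$ positive entries.
\begin{enumerate}
\item\label{I:above} If $H(p)>(s-1)/2$, then
\[
\frac{\vol\cM_n}{\vol\cE_n}=1-O(n^{-\infty}).
\]
\item\label{I:below} If $H(p)<(s-1)/2$, then there is a $c>0$ such that
for all large $n$,
\[
\frac{\vol\cM_n}{\vol\cE_n}\le e^{-cn^2}.
\]
\end{enumerate}
\end{thm}

The location of the threshold can be explained as follows. If $X$ has
covariance $R$, then $\E X^TR^{-1}X=N$. There are about $e^{nH(p)}$
typical points of $\Xi^n$, and for uniformly random $R\in\cE_n$ each of
them lies in the ellipsoid $\{X^TR^{-1}X\le N\}$ with probability about
$e^{-N/2}$. Part \eqref{I:above} says that this count is the only
obstruction. Once it is overcome, all of the roughly $N^2/2$ covariances
can be matched exactly.

When $s=2$, the body $\cE_n$ is the set of $n\times n$ correlation
matrices. Let $t_*=0.1997\ldots$ be the solution of $H(t,1-t)=\frac12$ in
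$(0,\frac12)$.

\begin{cor}\label{T:binary}
The probability that a uniformly random $n\times n$ correlation matrix is
the correlation matrix of $n$ Bernoulli variables of mean $t$ is
$1-O(n^{-\infty})$ if $t_*<t<1-t_*$. It is at most $e^{-cn^2}$ for large
$n$ if $0<t<t_*$ or $1-t_*<t<1$.
\end{cor}

By adding independent copies, the first statement also holds for binomial
marginals with success probability $t$ and any number of trials. For
larger alphabets we obtain the following, where $\Gamma_k$ is the
multivariate gamma function.

\begin{cor}\label{T:potts}
If $s\ge4$, then $\vol\cM_n/\vol\cE_n\to0$ for every $p$. If $s=3$ and
$H(p)>1$, in particular if $p$ is uniform, then
$\vol\cM_n/\vol\cE_n\to1$ and
\[
\vol\cM_n=\big(1-O(n^{-\infty})\big)\,
\frac{\Gamma_{2n}(n+\frac12)}{\Gamma_2(n+\frac12)^n}.
\]
\end{cor}

We did not require the tables in $\cE_n$ to have nonnegative entries. By
Proposition \ref{T:frames} below, this requirement would remove only a
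proportion $O(n^{-\infty})$ of $\cE_n$, so it would not affect the results.

\section{Random frames and Gaussian approximation on the sphere}
\label{S:tools}

We begin with the only step in the proof of Theorem
\ref{T:main}\eqref{I:above} which uses the entropy hypothesis. For
$|q|\le1$ let
\begin{equation}\label{E:psi}
\psi(q)=\sup_{|r|<1}\frac{rq-r^2}{1-r^2}=\frac{1-\sqrt{1-q^2}}2 .
\end{equation}

\begin{prop}\label{T:entropy}
Suppose that $H(p)>d/2$. Let $x,x'\in\Xi$ be random vectors, each with law
$p$, such that $q=\E\ip{x}{x'}/d\ne0$. Then their mutual information
satisfies $I(x;x')>d\,\psi(q)$.
\end{prop}

\begin{proof}
Since $H(p)\le\log s$, we have $s\le3$. Put $y=\sqrt{1-q^2}$,
$\rho=\sum_i1/p_i$ and $\theta_i=\Prob[x'=\xi_i\mid x=\xi_i]$. Then
$dq=\sum_i(\theta_i-p_i)$, so the Pinsker and Cauchy--Schwarz inequalities
give
\[
I(x;x')\ge2\sum_ip_i(\theta_i-p_i)^2\ge2d^2q^2/\rho .
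\]
As $\psi(q)=q^2/(2+2y)$, this proves the claim unless
$1+y\le\rho/(4d)$. In that case we show that $H(x'|x)\le dy/2$, which
suffices because $I(x;x')=H(p)-H(x'|x)$.

Let $s=2$ and $z=4p_1p_2$, so that $zy\le1-z$. The variable
$\theta=\Prob[x'=\xi_1\mid x]$ satisfies $4\E\theta(1-\theta)=zy^2$. We use
Tops\o e's inequality \cite{Topsoe}
$H(\theta,1-\theta)\le(\log2)(4\theta(1-\theta))^{1/\log4}$. Since
$1/\log4>2/3$, Jensen's inequality gives
\[
H(x'|x)\le(\log2)(zy^2)^{2/3}\le y(\log2)\big(z(1-z)\big)^{1/3}\le y/2 .
\]

Let $s=3$, with $p_1\ge p_2\ge p_3$. The concave function
$H(t,1-t)+(1-t)\log2$ has its maximum at $1/3$ and is less than $1$ at
$0.135$ and at $0.56$. Hence every $p_i$ lies between these two numbers,
and by convexity $\rho\le0.135^{-1}+0.305^{-1}+0.56^{-1}<12.5$. Thus
$y\le0.5625$, and since $q\ge-1/2$ it follows that $q>0.82$. Let
$\eps_i=p_i(1-\theta_i)$ and $\eps=\sum_i\eps_i=\Prob[x\ne x']$. Equality
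of the marginals implies $\eps_i\le\eps/2$, so
\[
2(1-q)=\sum_i\frac{\eps_i}{p_i}
\ge\frac\eps2\Big(\frac1{p_1}+\frac1{p_2}\Big)\ge\frac{2\eps}{0.865}.
\]
Therefore $\eps\le0.865\,y^2/(1+q)\le0.48y^2$. By Fano's inequality,
\[
H(x'|x)\le\eps\Big(1+\log\frac2\eps\Big)
\le y\cdot0.48y\Big(1+\log\frac2{0.48y^2}\Big).
\]
The factor multiplying $y$ increases on $(0,0.5625]$ and is less than
$0.97$ at the right endpoint.
\end{proof}

Next we recall the Wishart model for $\cE_n$. If $D$ is positive definite
and block diagonal, then $R\mapsto D^{1/2}RD^{1/2}$ maps $\cE_n$ onto the
set of positive semidefinite matrices with diagonal blocks $D_{aa}$, with
Jacobian
\begin{equation}\label{E:jacobian}
\prod_{a=1}^n(\det D_{aa})^{(N-d)/2}.
\end{equation}
For $m\ge N$, let $V_1,\dots,V_n$ be independent, uniformly distributed
$m\times d$ matrices with orthonormal columns. Let $V=[V_1\cdots V_n]$, and
let $P_m$ be the law of $R=V^TV\in\cE_n$.

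\begin{prop}\label{T:frames}
The measure $P_m$ has density $(\det R)^{(m-N-1)/2}/z_m$, where
$z_m=\Gamma_N(m/2)/\Gamma_d(m/2)^n$. In particular $P_{N+1}$ is uniform.
For every measurable $\mathcal A\subset\cE_n$,
\begin{equation}\label{E:transfer}
P_{N+1}(\mathcal A)\le n^CP_{N+3}(\mathcal A)^{1/3}.
\end{equation}
Moreover $\Prob[\|R\|>t]\le e^{-cnt}$ for $t\ge C$, and
$\max_{a\ne b}|R_{ab}|\prec n^{-1/2}$.
\end{prop}

\begin{proof}
Realize the $V_a$ as polar factors of the blocks of a Gaussian $m\times N$
matrix. The density follows by substituting $D^{1/2}RD^{1/2}$ into the
Wishart density and using \eqref{E:jacobian}. H\"older's inequality gives
\eqref{E:transfer} with the factor $z_{N+3}^{1/3}z_N^{2/3}/z_{N+1}$. This
is at most $n^C$, because for real $m\ge N$ the second derivative of
$\log z_m$ is at most $\frac14\sum_{j=1}^N(\log\Gamma)''(j/2)=O(\log n)$.

For fixed unit vectors $y\in\R^m$ and $y'\in\R^N$, the variable
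$\ip{y}{Vy'}=\sum_a\ip{y}{V_ay'_a}$ is subgaussian with variance parameter
$1/m$. The same is true of each entry of $R_{ab}$, $a\ne b$. A union bound,
over nets of the two spheres in the first case, gives the last two claims.
\end{proof}

For the rest of this section $m=N+3$. Let $\sigma$ be the uniform
probability measure on the sphere of radius $\sqrt m$ in $\R^m$; we write
$\sigma(F)$ for $\int F\,d\sigma$. For points $u,u'$ of the sphere put
$r=\ip{u}{u'}/m$. The law $\bar\sigma$ of $r$ under $\sigma\otimes\sigma$
has density at most $\sqrt m\,(1-r^2)^{N/2}$. Let $\cH_\ell$ be the space of
spherical harmonics of degree $\ell$, let $\Pi_\ell$ be the projection onto
it (applied also to measures), and let $Z_\ell(r)$ be the kernel of
$\Pi_\ell$. For fixed $\ell$ we have $\dim\cH_\ell\sim m^\ell/\ell!$ and,
coefficientwise,
\begin{equation}\label{E:zonal}
m^{-\ell/2}Z_\ell(z/\sqrt m)\longrightarrow\He_\ell(z)/\ell!.
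\end{equation}

We will use the following form of hypercontractivity. If $F$ is a
polynomial of degree at most $k$ on a product of any number of copies of
$SO(m)$, or of spheres or Stiefel manifolds, then for $q<\infty$
\begin{equation}\label{E:hyper}
\|F\|_{L_q}\le C_{k,q}\|F\|_{L_1}.
\end{equation}
Indeed, such a product of groups has logarithmic Sobolev constant $O(1/m)$
by the Bakry--\'Emery criterion, while the Laplacian has eigenvalues
$O_k(m)$ on these polynomials; see \cite[Chapter 5]{BGL}.

Call a sequence of random variables \emph{algebraic} if it is built from
the entries of $V_a^TV_b$, $V_a^Tu_i$ and $\ip{u_i}{u_j}$ by a fixed
finite list of operations of these kinds: products, linear combinations
with coefficients rational in $n$, summation over a site, and integration
of a variable $u_i$ against $\sigma$.

\begin{prop}\label{T:algebraic}
Let $Y_n\ge0$ be algebraic. If $\E Y_n=O(n^k)$, then $Y_n\prec n^k$. If $k$
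is an integer and $\E Y_n=o(n^k)$, then $Y_n\prec n^{k-1}$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{E:hyper} and Markov's inequality.
Moments of $\sigma$ and of Haar measure are rational in $m$ for large $m$
\cite{CS}, and the number of tuples of sites with a given pattern of
coincidences is a polynomial in $n$. So $\E Y_n$ is a rational function of
$n$ for large $n$, and if it is $o(n^k)$ then it is $O(n^{k-1})$.
\end{proof}

\medskip

Let $\gamma_a$ be the probability measure on the sphere under which
$V_a^Tu$ has law $p$, and $u$ is uniform given $V_a^Tu$. Put
$h_{a,k}=\Pi_k\gamma_a$. Since $\gamma_a$ has mean zero and identity
covariance,
\[
h_{a,0}=1,\qquad h_{a,1}=h_{a,2}=0 .
\]
The elements of $\cH_k$ which depend only on $x=V_a^Tu$ are the orthogonal
polynomials of degree $k$ for the law of $x$ under $\sigma$. The moments of
this law are rational in $m$ and tend to the Gaussian ones. Hence $h_{a,k}$
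is a polynomial in $x$ whose coefficients are rational in $m$ and converge,
and the limit $\beta_k=\lim\|h_{a,k}\|^2/d$ exists. Also, $h_{a,k}$ is the
harmonic projection of its leading form in $x$. In particular
$h_{a,3}(u)=\frac16\ip{T_a}{u^{\otimes3}}$ for the traceless tensor
\begin{equation}\label{E:T}
T_a=V_a^{\otimes3}\kappa_m-\frac3{m+2}\sym(V_a\tau_m\otimes I),
\qquad\kappa_m\to\kappa=\sum_ip_i\xi_i^{\otimes3}.
\end{equation}
Here $\tau_m\in\R^d$ is the trace of $\kappa_m$, and we write $\tau$ for
the trace of $\kappa$. Thus $\beta_3=|\kappa|^2/(6d)$. By rotation
invariance and Schur's lemma,
\begin{equation}\label{E:schur}
\E\,h_{a,k}(u)h_{a,l}(u')=\delta_{kl}K_k(r),\qquad
K_k=\frac{\|h_{a,k}\|^2}{\dim\cH_k}Z_k .
\end{equation}

The measure we will use is essentially $\prod_a\sum_kh_{a,k}$ times
$\sigma$. We sort the terms of this product by weight: let $G_0=1$, and let
$G_\omega$ be the sum of all products $h_{a_1,k_1}\cdots h_{a_j,k_j}$ with
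$a_1<\dots<a_j$, $k_i\ge3$ and $\sum_i(k_i-2)=\omega$. So
\[
G_1=\sum_ah_{a,3},\qquad G_2=\sum_ah_{a,4}+\sum_{a<b}h_{a,3}h_{b,3}.
\]
Set $w(1)=3$, $w(2)=2$, $w(3)=1$ and $w(4)=2$.

\begin{prop}\label{T:forms}
For fixed $\ell$ and $\omega$,
\begin{equation}\label{E:norms}
\|\Pi_\ell G_\omega\|\prec n^{(\ell-\omega)/4},
\quad\text{and}\quad\Pi_\ell G_\omega=0\text{ if $\ell-\omega$ is odd.}
\end{equation}
If $1\le i,j\le4$ and $\omega\le w(i)+w(j)$, then the bilinear form
\[
\cB(F,F')=\sigma(FF'G_\omega)
-\mathbf 1_{\{\omega=w(i)+w(j)\}}\,\sigma(FG_{w(i)})\,\sigma(F'G_{w(j)})
\]
on $\cH_i\times\cH_j$ satisfies $\|\cB\|\prec n^{(i+j-\omega-1)/4}$.
\end{prop}

\begin{proof}
Define polynomials $g_\omega$ by
$\sum_\omega g_\omega t^\omega=\exp(\sum_{k\ge3}\beta_kt^{k-2}\He_k)$. Let
$u_1,\dots,u_M$ be independent with law $\sigma$. For each pair
$e=\{\iota,\iota'\}$ put $z_e=\ip{u_\iota}{u_{\iota'}}/\sqrt m$. The $z_e$
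converge, with all moments, to independent standard Gaussians. We claim
that in every $L_q(\sigma^{\otimes M})$ with $q<\infty$,
\begin{equation}\label{E:replica}
m^{\sum\omega_\iota/4}\;\E_V\prod_{\iota=1}^MG_{\omega_\iota}(u_\iota)
=\sum_{(\omega_e)}\prod_eg_{\omega_e}(z_e)+o(1).
\end{equation}
The sum is over integers $\omega_e\ge0$ with
$\sum_{e\ni\iota}\omega_e=\omega_\iota$ for all $\iota$.

To see this, expand the product; the expectation of each term factors over
sites. A site occurring once contributes $0$. A site occurring at $t\ge2$
of the points, with degrees $k_1,\dots,k_t$, contributes a function whose
squared $L_2$ norm is $\E\prod_l\sigma(h_{1,k_l}h_{2,k_l})$. By
\eqref{E:schur}, $\E\,\sigma(h_{1,k}h_{2,k})^2=O(m^{-k})$. By H\"older's
inequality and \eqref{E:hyper}, every $L_q$ norm of the function is
therefore $O(m^{-\sum k_l/4})$. Summing over the site gives
$O(m^{1-t/2}m^{-\sum(k_l-2)/4})$. So only terms in which each site occurs
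exactly twice survive in the limit. For these, \eqref{E:schur} and
\eqref{E:zonal} give $nK_k=m^{-(k-2)/2}(\beta_k\He_k(z_e)+o(1))$, and
counting the choices of distinct sites yields \eqref{E:replica}.

Let $\alpha(\ell,\omega)$ be the Gaussian mean of
$\He_\ell\,g_\omega/\ell!$. By \eqref{E:replica} with $M=2$,
\begin{equation}\label{E:alpha}
\E\|\Pi_\ell G_\omega\|^2=m^{(\ell-\omega)/2}(\alpha(\ell,\omega)+o(1)).
\end{equation}
Together with Proposition \ref{T:algebraic} and the identity
$G_\omega(-u)=(-1)^\omega G_\omega(u)$, this proves \eqref{E:norms}. Since
$g_0=1$, $g_1=\beta_3\He_3$ and $g_2=\beta_4\He_4+\frac12\beta_3^2\He_3^2$,
we have $\alpha(\ell,\omega)=0$ whenever $1\le\ell\le4$ and
$\omega<w(\ell)$.

Now consider $Y_n=\tr(\cB\cB^*)^2\ge\|\cB\|^4$. Suppose first that
$\omega<w(i)+w(j)$. Then $Y_n$ is the integral of
$\prod_{\iota=1}^4G_\omega(u_\iota)$ against kernels $Z_i,Z_j,Z_i,Z_j$
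placed on the edges of a four-cycle. By \eqref{E:replica},
$m^{\omega-i-j}\E Y_n$ tends to
$\sum_{(\omega_e)}\prod_e\alpha(\ell_e,\omega_e)$, where $\ell_e$ is $i$ or
$j$ on the cycle and $0$ off it. A nonzero term needs
$\omega_e\ge w(\ell_e)$ on all four edges of the cycle. This is impossible,
so the limit is $0$.

If $\omega=w(i)+w(j)$, then $Y_n$ is an alternating sum of sixteen
integrals. In these, some vertices of the cycle are split into two
independent points, one for each incident edge, carrying $G_{w(i)}$ and
$G_{w(j)}$ respectively. In every case the only term that can be nonzero
has $\omega_e=w(\ell_e)$ on the four edges and $\omega_e=0$ elsewhere. The
sixteen limits are thus equal, and they cancel. In both cases
$\E Y_n=o(n^{i+j-\omega})$, and Proposition \ref{T:algebraic} applies.
\end{proof}

For $\omega\le2$ we need more precise information. Call
$Q(u)=\ip{v}{u}+\ip{Bu}{u}$, with $B$ symmetric, \emph{reduced} if
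\[
\sigma(Q^2)=1,\qquad\tr B=0,\qquad V_a^TBV_a=0\quad\text{for all }a .
\]
In this case $|v|\le1$ and $|B|\le1$.

\begin{prop}\label{T:low}
For $\omega=1,2$, uniformly over reduced $Q$,
\[
\sigma(Q^2G_\omega)\prec n^{-1/4},\qquad\sigma(Q^3G_\omega)\prec1 .
\]
\end{prop}

\begin{proof}
By Proposition \ref{T:frames} we may assume that $\|V\|\le C$. For an
$m\times m$ matrix $A$ write $A_{ab}=V_a^TAV_b$, and call $A$
\emph{nuclear} if its trace norm is at most $1$. Then
\begin{equation}\label{E:bessel}
\sum_a|AV_a|^2+\sum_{a,b}|A_{ab}|^2\le C|A|^2,
\qquad\sum_a|A_{aa}|\le C\ \text{ if $A$ is nuclear.}
\end{equation}

Let $F$ be a product of $k\in\{2,3\}$ factors, each equal to $\ip vu$ or
$\ip{Bu}u$. Write $h_{a,4}=\ip{U_a}{u^{\otimes4}}$ with $U_a$ traceless. The
$\sigma$-integral of a homogeneous polynomial is its Gaussian mean times a
factor $1+O(1/m)$ depending only on $m$ and the degree. Let $F_\ell$ be the
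Gaussian mean of $\nabla^\ell F$. By Wick's formula it suffices to bound
\begin{equation}\label{E:three}
\sum_a\ip{F_3}{T_a},\qquad\sum_a\ip{F_4}{U_a},\qquad
\sum_{a\ne b}\ip{F_{6-2t}}{T_a\otimes_tT_b}\quad(0\le t\le3),
\end{equation}
where $\otimes_t$ denotes contraction of $t$ indices. Wick's formula also
shows that $F_0$ is bounded, and that $F_2,F_3,F_4,F_6$ are bounded linear
combinations of symmetrizations of tensors of the respective forms
\[
A,\qquad y\otimes A,\qquad B\otimes A,\qquad B\otimes B\otimes B .
\]
Here $|y|\le1$, and $A$ is symmetric and either equal to $B$ or nuclear.
If $k=2$, then $A$ is nuclear in $F_2$, $A=B$ in $F_3$, and $F_6=0$.

By \eqref{E:T}, the contraction of $T_a$ with $A$ is
\[
T_a(A)=V_a\kappa_m(A_{aa})-\frac{(\tr A)V_a\tau_m+2AV_a\tau_m}{m+2}.
\]
So by \eqref{E:bessel},
\begin{equation}\label{E:TA}
\sum_a|T_a(B)|\le Cn^{-1/2},\qquad
\sum_a|T_a(A)|\le C\ \text{ if $A$ is nuclear.}
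\end{equation}
This handles the first sum in \eqref{E:three}. The tensor $U_a$ is the
traceless part of the image under $V_a^{\otimes4}$ of a bounded tensor. As
$B_{aa}=0$ and $\tr B=0$, it follows that
$|\ip{B\otimes A}{U_a}|\le C(|(BA)_{aa}|/m+1/m^2)$. Since $BA$ is nuclear,
the second sum is $O(1/n)$.

For $t=2,3$ put $\Lambda=\sum_{a\ne b}T_a\otimes_2T_b$. For any symmetric
$A'$ we have
\[
\sigma\big(\ip{A'u}uG_2\big)=c_m(\tr A')(\tr\Lambda)+c'_m\ip{A'}\Lambda,
\]
where $c_m$ and $c_m'$ have positive limits. Taking $A'=I$, and then $A'$
traceless, we get $\tr\Lambda\prec n^{-1/2}$ and $|\Lambda|\prec1$ from
\eqref{E:norms}. Taking $A'$ of rank one, we get
$\|\Lambda\|\prec n^{-1/4}$ from Proposition \ref{T:forms} with $i=j=1$.
These three bounds handle $t=2,3$.

For $t=0,1$ there are two kinds of terms. Those of the form
$\ip{T_a(B)}{T_b(A)}$ or $\ip{T_a(B)}{B\,T_b(B)}$ sum to $O(n^{-1/2})$ by
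\eqref{E:TA}. The others are $\ip{T_a}{(A_1\otimes A_2\otimes A_3)T_b}$,
where $(A_1,A_2,A_3)$ is $(B,A,I)$ or, only when $k=3$, $(B,B,B)$.
Substitute \eqref{E:T}. The two leading parts contribute at most
\[
C\sum_{a\ne b}|(A_1)_{ab}|\,|(A_2)_{ab}|\,|(A_3)_{ab}|
\le C\max_{a\ne b}|(A_3)_{ab}|,
\]
which is bounded, and is $\prec n^{-1/2}$ if $A_3=I$. The remaining parts
are bounded by sums, over the permutations $(i,j,l)$ of $(1,2,3)$, of
\[
\frac Cm\sum_{a,b}|(A_i)_{ab}|\,|(A_jA_l)_{aa}|
+\frac C{m^2}\sum_{a,b}\Big(|(A_i)_{ab}|\,|\tr A_jA_l|
+|(A_iA_jA_l)_{ab}|\Big).
\]
We have $\sum_b|(A_i)_{ab}|\le C\sqrt n\,|A_iV_a|$. Either $A_i=I$ and
$A_jA_l$ is nuclear, or $|A_i|\le1$ and $|A_jA_l|\le1$. In both cases the
first term is $O(n^{-1/2})$ by \eqref{E:bessel}. So is the second, since
$|\tr A_jA_l|\le1$ and all the matrices have Euclidean norm at most
$\sqrt m$.
\end{proof}

\medskip

We now construct the measure. The density $f$ of $V_a^Tu$ is proportional
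to $(1-|x|^2/m)_+^{(m-d-2)/2}$. For fixed $u,u'$ with $|r|<1$, the joint
density $f_r(x,x')$ of $(V_a^Tu,V_a^Tu')$ is a constant multiple of
\begin{equation}\label{E:fr}
(1-r^2)^{-d/2}\det(I_2-\zeta\zeta^T/m)^{(m-d-3)/2}
\,\mathbf 1_{\{\|\zeta\|^2<m\}},
\end{equation}
where $\zeta$ is the $2\times d$ matrix with rows $x$ and
$(x'-rx)/\sqrt{1-r^2}$; see \cite[Chapter 7]{Eaton}. The normalizing
constants of $f$ and $f_r$ are the Gaussian ones up to factors $1+O(1/m)$.
Define a number $K(r)$ and, for $|r|\le\frac12$, a probability vector
$\pi_r$ on $\Xi^2$ by
\[
K(r)=\sum_{x,x'\in\Xi}p(x)p(x')\frac{f_r(x,x')}{f(x)f(x')},\qquad
\pi_r(x,x')=\frac{p(x)p(x')f_r(x,x')}{K(r)f(x)f(x')}.
\]
Both converge with all derivatives on $[-\frac12,\frac12]$ as
$n\to\infty$. For a probability vector $\pi$ on $\Xi^2$, let $\E_{r,\pi}$
denote expectation when the $V_a$ are independent, $(V_a^Tu,V_a^Tu')$ has
law $\pi$, and $V_a$ is uniform given this pair. Put $\E_r=\E_{r,\pi_r}$.

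The measure $\E\,\gamma_a\otimes\gamma_a$ has density $K(r)$ with respect
to $\sigma\otimes\sigma$. This follows from Fubini's theorem on spreading
each atom of $p$ over a ball of radius $\eps$ and letting $\eps\to0$. So
the $K_k$ in \eqref{E:schur} are the terms of the expansion of $K$ in
orthogonal polynomials. For fixed $M$,
\begin{equation}\label{E:K}
\Big|K(r)-\sum_{k\le M}K_k(r)\Big|\le C(|r|+m^{-1/2})^{M+1},
\qquad|r|\le\tfrac12 .
\end{equation}
Indeed, let $K^\flat$ be the Taylor polynomial of $K$ of degree $M$. Then
$|K-K^\flat|\le C|r|^{M+1}$ on $[-\frac12,\frac12]$, and by \eqref{E:fr}
the measure $K\bar\sigma$ has exponentially small mass outside this
interval. The projection onto polynomials of degree at most $M$ in
$L_2(\bar\sigma)$ has a kernel bounded by
$C(1+\sqrt m|r|)^M(1+\sqrt m|r'|)^M$. The projection of $K-K^\flat$ is
therefore at most $Cm^{-(M+1)/2}(1+\sqrt m|r|)^M$, and \eqref{E:K} follows.

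Let $J=\{|r|\le m^{-1/2}\log m\}$ and $\lambda=m^{-1/2}\log^3m$. On $J$ we
have $n|K_k|\le C\lambda^{k-2}$ for $k\ge3$. Apply \eqref{E:K} with
$M=D+2$, take the $n$th power and sort the terms by weight. For fixed $D$
this gives
\begin{equation}\label{E:Kn}
K^n=\sum_{\omega\le D}L_\omega+O(\lambda^{D+1})\ \text{ on }J,
\qquad L_\omega(r)=\E\,G_\omega(u)G_\omega(u').
\end{equation}

Almost surely $V$ has rank $N$. The density $\varphi_V(X)$ of $V^Tu$ under
$\sigma$ is then a multiple of $(1-X^TR^{-1}X/m)_+^{1/2}$, so it is
continuous. Define the finite positive measure
\[
\nu=\sum_{X\in\cT_\eta}\varphi_V(X)\prod_{a=1}^n\frac{p(x_a)}{f(x_a)}\;
\sigma(\,\cdot\mid V^Tu=X).
\]
It is supported on the compact subset $\Omega=\{u:V^Tu\in\Xi^n\}$ of the
sphere. Write $G_{\le D}=\sum_{\omega\le D}G_\omega$.

\begin{prop}\label{T:second}
Suppose that $H(p)>d/2$ and that $\eta>0$ is small enough. Let $W(V,u)$ be
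a polynomial which is invariant under simultaneous rotation of $V$ and $u$
and bounded by $n^C$. Then for fixed $\ell$,
\begin{equation}\label{E:second}
\E\|\Pi_\ell(W\nu)\|^2\le
\int_JZ_\ell K^n\,\E_r[W(V,u)W(V,u')]\,d\bar\sigma(r)+O(n^{-\infty}).
\end{equation}
Moreover, given $\ell$ and $L$, we have
$\E\|\Pi_\ell(\nu-G_{\le D})\|^2=O(n^{-L})$ for every sufficiently large
fixed $D$.
\end{prop}

\begin{proof}
Let $b_\eps$ be the uniform density on the ball of radius $\eps$ in
$\R^d$, and let $\nu_\eps$ have $\sigma$-density
\[
\sum_{X\in\cT_\eta}\prod_a\frac{p(x_a)\,b_\eps(V_a^Tu-x_a)}{f(V_a^Tu)}.
\]
For fixed $n$, almost surely $\nu_\eps\to\nu$ weakly as $\eps\to0$. By
Fatou's lemma it suffices to bound the upper limit of
$\E\|\Pi_\ell(W\nu_\eps)\|^2$, which by Fubini's theorem is an integral
over $r$.

By \eqref{E:K} with $M=2$, there is a $\delta\in(0,\frac12)$ such that
$K(r)^n(1-r^2)^{N/2}\le e^{-Nr^2/4}$ for $r\notin J$ with $|r|\le\delta$.
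The contribution of $|r|\le\delta$ converges as $\eps\to0$ to
\[
\int_{-\delta}^{\delta}Z_\ell K^n\,
\E_r\big[W(V,u)W(V,u')\,\mathbf 1_{\{V^Tu,\,V^Tu'\in\cT_\eta\}}\big]
\,d\bar\sigma(r).
\]
The part outside $J$ is $O(n^{-\infty})$. On $J$ we have
$\pi_r=p\otimes p+o(1)$ and $K^n\le C$. So by Hoeffding's inequality,
removing the indicator costs $O(n^{-\infty})$.

For $|r|\ge\delta$, use $\det(I-A)\le e^{-\tr A}$ in \eqref{E:fr}. With
$Y=(|X|^2+|X'|^2)/2$, and for $x_a,x_a'$ in a fixed bounded set, this gives
\[
(1-r^2)^{N/2}\prod_a\frac{f_r(x_a,x_a')}{f(x_a)f(x_a')}
\le C\exp\Big(\frac{m-d-3}m\cdot\frac{r\ip X{X'}-r^2Y}{1-r^2}\Big).
\]
Let $\psi_\delta(q)$ be the supremum in \eqref{E:psi} restricted to
$\delta\le|r|<1$. It is finite, convex and lower semicontinuous on
$[-1,1]$, hence continuous. The last display is at most
$C\exp(Y\psi_\delta(\ip X{X'}/Y))$. Let $\eps\to0$, and group the pairs
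$X,X'\in\cT_\eta$ by their joint empirical distribution $\pi$. There are
at most $n^C$ groups, and each has $p^{\otimes2n}$-measure at most
$e^{-n\,\mathrm{KL}(\pi|p\otimes p)}$, where $\mathrm{KL}$ is relative
entropy. So the contribution of $|r|\ge\delta$ is at most
\[
n^C\exp\Big(n\max_\pi\big[y_\pi\,\psi_\delta\big(\E_\pi\ip x{x'}/y_\pi\big)
-\mathrm{KL}(\pi|p\otimes p)\big]\Big),
\]
where $y_\pi=\E_\pi(|x|^2+|x'|^2)/2>0$ and the marginals of $\pi$ are
within $\eta$ of $p$. If both marginals equal $p$, the bracket is
$d\,\psi_\delta(q)-I(x;x')$. This is negative, by Proposition
\ref{T:entropy} if $q\ne0$, and because $\psi_\delta(0)<0$ if $q=0$. By
continuity and compactness the maximum is negative for small $\eta$. This
proves \eqref{E:second}.

For the last claim put $F=\Pi_\ell G_{\le D}$. The variables
$\nu_\eps(1)$ are bounded in $L_2$ as $\eps\to0$, by what we have just
shown, so $\E\nu(F)=\lim\E\nu_\eps(F)$. Replacing $\cT_\eta$ by $\Xi^n$
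changes $\E\nu_\eps(F)$ by $O(n^{-\infty})$, again by Hoeffding's
inequality. After this replacement, write
$F(u)=\int Z_\ell(r)G_{\le D}(u')\,d\sigma(u')$. For each term of
$G_{\le D}$ the expectation factors over sites. By Schur's lemma, the
factor of a site carrying $h_{a,k}(u')$ tends to $K_k(r)$ as $\eps\to0$,
and the other factors equal $1$. Hence
\[
\E\nu(F)=\int Z_\ell\sum_{\omega\le D}L_\omega\,d\bar\sigma+O(n^{-\infty})
=\E\|F\|^2+O(n^{-\infty}).
\]
Expanding the square and using \eqref{E:second} with $W=1$, we obtain
\[
\E\|\Pi_\ell\nu-F\|^2\le
\int_JZ_\ell\Big(K^n-\sum_{\omega\le D}L_\omega\Big)d\bar\sigma
+O(n^{-\infty}).
\]
By \eqref{E:Kn} this is $O(m^\ell\lambda^{D+1})$.
\end{proof}

Fix such an $\eta$. In general $\nu$ is not close enough to being
isotropic. By Proposition \ref{T:second} and \eqref{E:alpha},
$\E\|\Pi_2\nu\|^2$ tends to
\[
\mu:=\alpha(2,2)=9\beta_3^2=\frac{|\kappa|^4}{4d^2},
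\]
and $|\kappa|^2=\sum_i1/p_i-3s+2$ vanishes only for the fair coin. We
correct this by reweighting $\nu$ with a function of the statistic
\[
S(u)=\frac14\sum_{a\ne b}\ip{T_au}{T_bu}.
\]
Let $Y$ be Gaussian with mean $\mu$ and variance $\mu$, and fix a
polynomial $\Phi\ge1$ on $\R$ such that
\begin{equation}\label{E:Phi}
\E\,Y\Phi(Y)=\mu\,\E[\Phi(Y)+\Phi'(Y)]=0 .
\end{equation}
The first equality is Gaussian integration by parts. If $\mu=0$, take
$\Phi=1$. If $\mu>0$, the density of polynomials in weighted Gaussian
$L_2$ spaces provides a polynomial $P$ with $\E\,YP(Y)^2<0$, and we take
$\Phi=1+cP^2$ for the appropriate $c>0$.

\begin{prop}\label{T:tilt}
If $H(p)>d/2$, then $\|\Pi_\ell(\Phi(S)\nu)\|\prec n^{-1/2}$ for
$\ell=1,2$.
\end{prop}

\begin{proof}
\emph{Step 1: a central limit theorem.} Fix $r\in(-1,1)$ and a probability
vector $\pi$ on $\Xi^2$, and work under $\E_{r,\pi}$. Let $\mathsf P$ be the
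plane spanned by $\hat u=u/\sqrt m$ and $\hat u'=u'/\sqrt m$. Suppressing
the site index on $x,x',\zeta$, write $V_a=\zeta/\sqrt m+V_a^\perp$. Here
$\zeta:\R^d\to\mathsf P$ is determined by $\zeta^T\hat u=x$ and
$\zeta^T\hat u'=x'$. The matrix $V_a^\perp$ has range in
$\mathsf P^\perp$, has Gram matrix $I-\zeta^T\zeta/m$, and is rotation
invariant given $\zeta$. Put
\[
\Theta=\E_\pi\big[\zeta^{\otimes3}\kappa
-3\sym(\zeta\tau\otimes I_{\mathsf P})\big].
\]
We claim that $(S(u),S(u'))$ converges with all moments to a Gaussian pair
with mean and covariance
\begin{equation}\label{E:limit}
\frac1{4d^2}\begin{pmatrix}|\Theta\hat u|^2\\|\Theta\hat u'|^2\end{pmatrix},
\qquad
\frac1{4d^2}\begin{pmatrix}
(\E_\pi|\kappa x|^2)^2&(\E_\pi\ip{\kappa x}{\kappa x'})^2\\
(\E_\pi\ip{\kappa x}{\kappa x'})^2&(\E_\pi|\kappa x'|^2)^2
\end{pmatrix}.
\end{equation}

The conditional mean of $V_a^{\otimes3}\kappa_m$ given $\zeta$ is
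\[
m^{-3/2}\big(\zeta^{\otimes3}\kappa_m
+3\sym(y\otimes I_{\mathsf P^\perp})\big),
\qquad y=\zeta\tau+o(1)\in\mathsf P .
\]
Taking the traceless part annihilates $\sym(y\otimes I)$, and changes a
bounded tensor on $\mathsf P$ by $O(m^{-1/2})$. Hence
$m^{3/2}\E T_a\to\Theta$. So the matrices $A_a=T_au$ satisfy
$m\,\E A_a\to\Theta\hat u$, which gives the means in \eqref{E:limit}.

By \eqref{E:T},
\[
A_a=V_a(\kappa_mx)V_a^T
-\frac{\ip{\tau_m}xI+V_a\tau_mu^T+u\tau_m^TV_a^T}{m+2},\qquad\tr A_a=0 .
\]
Under rotations of $\mathsf P^\perp$, a symmetric matrix splits into an
invariant part, a part in $\mathsf P\otimes\mathsf P^\perp$, and a traceless
matrix on $\mathsf P^\perp$. For $A_a$ the first two parts have norms
$O(1/m)$ and $O(m^{-1/2})$. The third is within $o(1)$ of
$V_a^\perp(\kappa x)(V_a^\perp)^T$, and lies in an irreducible space of
dimension $\sim m^2/2$. By Schur's lemma the operator $\E[A_a\otimes A_a]$
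has norm $O(m^{-2})$, also conditionally on $\zeta$. Furthermore, with
$A_a'=T_au'$,
\[
\E\ip{A_1}{A_2}\ip{A_1'}{A_2'}
=2m^{-2}\big((\E_\pi\ip{\kappa x}{\kappa x'})^2+o(1)\big),
\]
and similarly with the primes omitted or placed on all four matrices.

It follows that, conditionally on all the $\zeta$'s, the second moments of
$S(u)$ and of $m\ip{A_1}{A_2}$ are uniformly bounded. By \eqref{E:hyper},
applied to the rotations of $\mathsf P^\perp$, so are all their higher
moments. The linear term in the Hoeffding decomposition of $S(u)$ has
variance $O(n^3m^{-4})$ and is negligible. The degenerate quadratic terms
of $S(u)$ and $S(u')$ have the limiting covariance in \eqref{E:limit}.

Hall's theorem \cite[Theorem 1]{Hall} states that a degenerate
$U$-statistic of order two with kernel $k_n$ is asymptotically normal if
\[
\big(\tr\mathbf k_n^4+n^{-1}\E k_n^4\big)\big/(\E k_n^2)^2\to0,
\]
where $\mathbf k_n$ is the integral operator with kernel $k_n$. For any
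fixed linear combination of our two degenerate kernels,
$\|\mathbf k_n\|=O(m^{-2})$ and $\E k_n^4=O(m^{-4})$, and $m^2\E k_n^2$
converges. So either Hall's condition holds or the statistic tends to $0$
in $L_2$. This proves the claim.

\emph{Step 2: dependence on $r$.} Let
$F_n(r,\pi)=\E_{r,\pi}[\Phi(S(u))\Phi(S(u'))]$. The integrand is a
polynomial of bounded degree in the $x_a$, $x_a'$ and $V_a^TV_b$. Averaging
over the $V_a^\perp$ gives a polynomial in the $x_a$, $x_a'$ and
$\zeta_a^T\zeta_b$, and $(1-r^2)\zeta_a^T\zeta_b$ is a polynomial in $r$.
Each monomial involves boundedly many sites. So for some fixed $M$,
$(1-r^2)^MF_n(r,\pi)$ is a polynomial of bounded degree in $(r,\pi)$. The
pointwise convergence from Step 1 therefore implies convergence of all
derivatives. Consequently $F_n(r,\pi_r)$ converges in
$C^3[-\frac12,\frac12]$ to
\[
F(r)=\E\,\Phi(Y_r)\Phi(Y_r'),
\]
where $(Y_r,Y_r')$ is the Gaussian pair \eqref{E:limit} for
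$\pi=\lim_n\pi_r$.

This $\pi$ is proportional to $p(x)p(x')$ times the Mehler kernel
\[
1+r\ip x{x'}+\tfrac12r^2\ip{xx^T-I}{x'x'^T-I}+O(r^3).
\]
Its normalizing constant is $1+O(r^3)$, its marginals are $p+O(r^3)$, and
$\E_\pi xx'^T=rI+O(r^2)$. Hence the variances in \eqref{E:limit} are
$\mu+O(r^3)$, and the covariance is $\mu r^2+O(r^3)$.

Up to $O(r^3)$, the tensor $\Theta$ involves only moments of $p$ of order
at most five. To compute it we may therefore replace $p$ by $\chi$ times
Gaussian measure, where $\chi$ is the Hermite expansion of $p$ up to degree
five. The polynomial $\chi$ has constant term $1$ and no terms of degree
$1$ or $2$, and $\nabla^3\chi$ has Gaussian mean $\kappa$. The bracket
defining $\Theta$ is the third Hermite tensor of $\zeta$ contracted with
$\kappa$. Integrating by parts, $\Theta$ is up to $O(r^3)$ the contraction
with $\kappa$ of
\[
\E\,\nabla_\zeta^3\big[\chi(\zeta^T\hat u)\chi(\zeta^T\hat u')\big],
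\]
with $\zeta$ now standard Gaussian. For standard Gaussian vectors $x,x'$
with correlation $r$, we have $\E\nabla^3\chi(x)\,\chi(x')=\kappa+O(r^3)$
and $\E\nabla^2\chi(x)\otimes\nabla\chi(x')=O(r^2)$. Thus
\[
\Theta=|\kappa|^2(\hat u^{\otimes3}+\hat u'^{\otimes3})
+c(r)\sym\big(\hat u\otimes\hat u'\otimes(\hat u+\hat u')\big)+O(r^3)
\]
for a scalar $c(r)=O(r^2)$. As $\ip{\hat u}{\hat u'}=r$, it follows that
both means in \eqref{E:limit} are $\mu(1+r^2)+O(r^3)$. Writing
$\phi_0=\E\Phi(Y)$ and $\phi_1=\E\Phi'(Y)$, we conclude that
\[
F(r)=\phi_0^2+\mu(2\phi_0\phi_1+\phi_1^2)\,r^2+O(r^3).
\]

\emph{Step 3: cancellation.} By Step 2,
$F_n(r,\pi_r)=c_0+c_1r+c_2r^2+O(|r|^3)$ uniformly in $n$, where
\[
c_0\to\phi_0^2,\qquad c_1\to0,\qquad c_2\to\mu(2\phi_0\phi_1+\phi_1^2).
\]
Insert this and \eqref{E:Kn}, with $D=2$, into \eqref{E:second} with
$W=\Phi(S)$. For $\ell\le2$ we have $|Z_\ell|\le Cm\log^2m$ on $J$, so the
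remainders contribute $o(1)$, and
\[
\E\|\Pi_\ell(\Phi(S)\nu)\|^2\le
\int Z_\ell\,(1+L_1+L_2)(c_0+c_1r+c_2r^2)\,d\bar\sigma+o(1).
\]
Here $\int Z_\ell L_\omega r^j\,d\bar\sigma=O(m^{(\ell-\omega-j)/2})$.
Moreover $Z_1$ and $Z_2$ are orthogonal to $1$ and to $L_1=nK_3$, and $Z_2$
is orthogonal to $r$. For $\ell=1$ the right side is therefore $c_1+o(1)$.
For $\ell=2$ it is $\mu c_0+c_2+O(|c_1|)+o(1)$, which tends to
$\mu(\phi_0+\phi_1)^2$. By \eqref{E:Phi}, both limits are $0$.

Finally, $\Phi(S)$ is a polynomial of bounded degree and is bounded by
$n^C$. So by Proposition \ref{T:second}, for any $L\ge2$ there is a $D$ with
\[
\E\|\Pi_\ell(\Phi(S)(\nu-G_{\le D}))\|^2=O(n^{-L}).
\]
The algebraic variable $\|\Pi_\ell(\Phi(S)G_{\le D})\|^2$ then has mean
$o(1)$, so it is $\prec n^{-1}$ by Proposition \ref{T:algebraic}. Since $L$
is arbitrary, Markov's inequality completes the proof.
\end{proof}

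\section{Proofs of the main results}\label{S:proofs}

We prove the two parts of Theorem \ref{T:main} in turn. Corollary
\ref{T:binary} is the case $s=2$. Corollary \ref{T:potts} follows from the
inequalities $\log3>1$ and $\log s<(s-1)/2$ for $s\ge4$, and from the
formula $\vol\cE_n=z_{N+1}$ of Proposition \ref{T:frames}.

\begin{proof}[Proof of Theorem \ref{T:main}\eqref{I:above}]
By \eqref{E:transfer} it suffices to show that, for $m=N+3$, the matrix
$R=V^TV$ lies in $\cM_n$ with probability $1-O(n^{-L})$ for each fixed $L$.
By Proposition \ref{T:second} and Markov's inequality, we may choose $D$
so that with this probability
\begin{equation}\label{E:approx}
\|\Pi_\ell(\nu-G_{\le D})\|\le n^{-1},\qquad\ell\le6 .
\end{equation}
We also assume that the finitely many bounds from Section \ref{S:tools}
which are used below hold, with $\prec$ replaced by an inequality with a
factor $n^\eps$, where $\eps=1/100$. By \eqref{E:approx} and
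\eqref{E:norms} we have $\nu(1)=1+o(1)$, so $\Omega\ne\emptyset$.

Suppose that $R\notin\cM_n$. Then $\Omega$ supports no random vector $u$
with mean zero and identity covariance, since otherwise $X=V^Tu$ would
realize $R$. So the origin is not in the convex hull of the compact set
$\{(u,uu^T-I):u\in\Omega\}$. By separation, there is a
$Q(u)=\ip vu+\ip{Bu}u$ with $\tr B=0$ which is negative on $\Omega$.

We may take $Q$ to be reduced. Indeed, let $A$ be a symmetric $d\times d$
matrix. Every function on $\Xi$ is affine, and $\ip{Ax}x-\tr A$ has
$p$-mean zero, so it agrees on $\Xi$ with a linear function $\ip yx$.
Therefore
\[
\Big\langle\Big(V_aAV_a^T-\frac{\tr A}mI\Big)u,u\Big\rangle-\ip{V_ay}u
\]
vanishes on $\Omega$. By subtracting a combination of such functions from
$Q$, we can make $B$ orthogonal to all the traceless matrices appearing in
them. As $\tr B=0$, this means that $V_a^TBV_a=0$ for all $a$. The new $Q$
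is still negative on $\Omega$, so it is nonzero and can be normalized.
Write $Q=Q_1+Q_2$ with $Q_i\in\cH_i$.

Since $Q<0$ on the support of $\nu$ and $\Phi\ge1$, Proposition
\ref{T:tilt} gives
\begin{equation}\label{E:one}
\nu(|Q|)\le-\nu(Q\,\Phi(S))\le Cn^{-1/2+\eps}.
\end{equation}
We have $\sigma(Q)=\sigma(QG_1)=0$, and by \eqref{E:norms} the terms
$\sigma(QG_\omega)$ with $\omega\ge3$ are $O(n^{-1/2+\eps})$. Comparing
\eqref{E:one} with \eqref{E:approx}, we get
\begin{equation}\label{E:bias}
|\sigma(Q_2G_2)|=|\sigma(QG_2)|\le Cn^{-1/2+\eps}.
\end{equation}

Next we estimate the second and third moments of $Q$. By \eqref{E:hyper},
all the polynomials paired with $G_\omega$ below have bounded norm. We
claim that $\sigma(Q^2G_\omega)=O(n^{-1/4+\eps})$ for $1\le\omega\le D$.
For $\omega\le2$ this is Proposition \ref{T:low}, and for $\omega\ge5$ it
follows from \eqref{E:norms}. For $\omega=3,4$, apply Proposition
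\ref{T:forms} to $\sigma(Q_iQ_jG_\omega)$. The product term occurs only for
$\omega=4$ and $i=j=2$, and there it is negligible by \eqref{E:bias}. Hence
\begin{equation}\label{E:two}
\nu(Q^2)=1+o(1).
\end{equation}

Similarly, $\sigma(Q^3G_\omega)=O(n^\eps)$ for $\omega\le2$ by
\eqref{E:hyper} and Proposition \ref{T:low}, and for $\omega\ge5$ by
\eqref{E:norms}. For $\omega=3,4$ write
\[
\sigma(Q^3G_\omega)
=\sum_{i=1}^2\sum_{j=0}^4\sigma\big(Q_i\,\Pi_j(Q^2)\,G_\omega\big).
\]
The terms with $i+j-\omega$ odd vanish, and those with $i+j\le\omega$ are
$O(n^\eps)$ by \eqref{E:norms}. This leaves
\[
(\omega,i,j)=(3,1,4),\quad(3,2,3),\quad(4,2,4).
\]
In each case the form $\cB$ of Proposition \ref{T:forms} contributes
$O(n^{1/4+\eps})$. In the last two cases there is also a product term. It
is at most $C|\sigma(Q_2G_2)|$ times $\|\Pi_3G_1\|$ or $\|\Pi_4G_2\|$, which
is $O(n^{2\eps})$ by \eqref{E:bias} and \eqref{E:norms}. Therefore
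\begin{equation}\label{E:cube}
\nu(|Q|^3)=-\nu(Q^3)\le Cn^{1/4+\eps}.
\end{equation}

By \eqref{E:one}, \eqref{E:two}, \eqref{E:cube} and the Cauchy--Schwarz
inequality,
\[
1+o(1)=\nu(Q^2)^2\le\nu(|Q|)\,\nu(|Q|^3)\le Cn^{-1/4+2\eps}.
\]
This is impossible for large $n$, so $R\in\cM_n$.
\end{proof}

For the second part we need the upper barrier lemma of Batson, Spielman and
Srivastava \cite[Lemma 3.3]{BSS}. Let $A$ be positive semidefinite with
$\|A\|<t$, put $\Psi_t(A)=\tr(tI-A)^{-1}$, and let $t'=t+\Delta$ with
$\Delta>0$. The lemma states that if
\[
U(y):=\frac{y^T(t'I-A)^{-2}y}{\Psi_t(A)-\Psi_{t'}(A)}+y^T(t'I-A)^{-1}y\le1,
\]
then $\|A+yy^T\|<t'$ and $\Psi_{t'}(A+yy^T)\le\Psi_t(A)$. Note that the
positive quadratic form $U$ has trace at most $1/\Delta+\Psi_t(A)$.

\begin{proof}[Proof of Theorem \ref{T:main}\eqref{I:below}]
Fix a small $\eta\in(0,1)$ and put $\beta=\eta^3/(2s)$. By Proposition
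\ref{T:frames}, the matrices with $\|R\|>\beta n$ occupy a proportion at
most $e^{-cn^2}$ of $\cE_n$. Let $R\in\cM_n$ be invertible with
$\|R\|\le\beta n$, and let $X$ realize $R$. The relative frequency of
$\xi_i$ in $X$ is $p_i+\frac{p_i}n\sum_a\ip{\xi_i}{x_a}$, which has variance
at most $\|R\|/n\le\beta$. By Chebyshev's inequality
$\Prob[X\notin\cT_\eta]\le\eta/2$. So $y=R^{-1/2}X$ satisfies
\[
\E[yy^T\mid X\in\cT_\eta]\preceq(1+\eta)I .
\]

Start with $A=0$ and $t=(1+2\eta)N$, and let
$\Delta=(1+\eta)(1+2\eta)/\eta$. As long as $\Psi_t(A)\le1/(1+2\eta)$, the
conditional mean of $U(y)$ is at most
\[
(1+\eta)\Big(\frac1\Delta+\frac1{1+2\eta}\Big)=1,
\]
so the lemma applies to some $y\in R^{-1/2}\cT_\eta$. After
$k=\lfloor\eta N/\Delta\rfloor$ steps we obtain
$X^1,\dots,X^k\in\cT_\eta$ such that
\[
R\succeq M:=\frac1{(1+3\eta)N}\sum_{j=1}^kX^j(X^j)^T .
\]

For a fixed $M$, the matrix $R-M$ has diagonal blocks $I-M_{aa}$. By
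\eqref{E:jacobian}, the proportion of $\cE_n$ on which $R\succeq M$ is
either zero or
\[
\prod_a\det(I-M_{aa})^{(N-d)/2}\le e^{-(N-d)(\tr M)/2}.
\]
With $C$ depending only on $p$, every $X\in\cT_\eta$ has
$|X|^2\ge(1-C\eta)N$, and $\cT_\eta$ has at most $e^{n(H(p)+C\eta)}$
elements. Summing over $X^1,\dots,X^k$, the matrices $R$ under
consideration occupy a proportion at most
\[
\exp\Big(kn\Big(H(p)-\frac d2+C\eta+\frac Cn\Big)\Big)
\]
of $\cE_n$. For small enough $\eta$ this is at most $e^{-cn^2}$.
\end{proof}

We close with some remarks on the scope of the method. The argument for
\eqref{E:transfer} applies to any two densities on $\cE_n$ proportional to
$(\det R)^{\theta}$ with fixed $\theta>-1$. Both parts of Theorem
\ref{T:main} therefore hold for all of these distributions. For $s=2$ they
include the law of the sample correlation matrix of $n$ independent
Gaussian variables based on $n+j$ observations, for each fixed $j\ge1$.

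The proof of part \eqref{I:above} is by contradiction, and it gives no
efficient way to construct a joint law with the prescribed tables. We have
not determined what happens at the critical value $H(p)=(s-1)/2$, nor the
best constant $c$ in part \eqref{I:below}.

\end{document}
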